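\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the maximum percolation time\\ of two-neighbour bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benevides and Przykucki proved that the maximum percolation time of two-neighbour bootstrap percolation on the $n\times n$ grid is $\frac{13}{18}n^2+O(n)$. We give a short, self-contained proof with a smaller error term. It grows a single rectangle, two or three lines at a time, and compares the elapsed time with an explicit potential. The same method proves the conjecture of Benevides, Griffiths and Przykucki that the maximum on $[n]^d$ is $\frac{6d^2-5d-1}{18}n^2+O(n)$.
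\end{abstract}

\section{Introduction}

In two-neighbour bootstrap percolation on the grid $[n]^2$, a set $A$ of sites is infected at time $0$. At each step, every site with at least two infected neighbours becomes infected, and infected sites stay infected. Let $t(x)\in\{0,1,\dots,\infty\}$ be the time at which $x$ becomes infected. The set $A$ \emph{percolates} if every $t(x)$ is finite. Let $M(n)$ be the largest value of $\max_x t(x)$ over all percolating sets, and let $M_d(n)$ be the same quantity for $[n]^d$.

\paragraph{Previous results.}
Answering a question of Bollob\'as, Benevides and Przykucki \cite[Theorem~1]{BP} proved that $M(n)=\frac{13}{18}n^2+O(n)$. Their explicit bounds are
\[
\tfrac{13}{18}n^2-\tfrac{14}{9}n-O(1)\le M(n)\le \tfrac{13}{18}n^2+\tfrac{77}{18}n+O(1).
\]
To my knowledge theirs is the only earlier proof. Its upper bound has three stages. First, an exact seven-term recurrence for rectangular grids is derived by a two-level case analysis of how internally spanned rectangles merge, using the decomposition of Holroyd \cite{Hol}. Next, optimal sequences of the seven corresponding moves are put in a normal form by exchange arguments and checks of small cases. Finally, the problem is relaxed to one with fractional moves.

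For fixed $d$, a proof of the bounds
\[
\tfrac{6d^2-5d-1}{18}n^2-O(n)\le M_d(n)\le \tfrac{d^2}{2}n^2+O(n),
\]
obtained with Griffiths, is sketched in \cite[Section~5]{BP}. There the lower bound is conjectured to be sharp.

\paragraph{What is new.}
The main contribution is a short proof of the theorem of Benevides and Przykucki, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For $n\ge18$,
\[
\tfrac{13}{18}n^2-\tfrac{25}{18}n\le M(n)\le\tfrac{13}{18}n^2+2n .
\]
\end{theorem}

The proof occupies Sections~\ref{sec:upper} and~\ref{sec:lower} and uses no outside result. All three stages above are avoided: we never merge two rectangles, and we need neither the exact recurrence (which we do not recover) nor any information about optimal sets.

The idea is to allow a growing rectangle $2/3$ of a time step per site. A single new row or column can cost more than that. But if no site of $A$ is adjacent to the rectangle, then new lines come at least two at a time, so they can be split into groups of two and three. Up to additive constants, only two kinds of group exceed the allowance, and their total excess is at most $n^2/18$.

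The geometric part of this argument does not depend on the dimension. In Section~\ref{sec:d}, which is not needed for Theorem~\ref{thm:main}, we use it to prove the conjecture of Benevides, Griffiths and Przykucki. I know of no earlier proof for $d\ge3$.

\begin{theorem}\label{thm:d}
For fixed $d\ge2$, we have $M_d(n)=\frac{6d^2-5d-1}{18}n^2+O(n)$.
\end{theorem}

\paragraph{Credit.}
The lower bound constructions are those of \cite{BP}, with a simpler start. The seven kinds of group correspond to the seven moves of \cite{BP}, and our planar potential is the leading term of the formula for rectangular grids stated in \cite[Section~5]{BP}. Following a single growing rectangle, and keeping track of an initially healthy frame around it, are familiar ideas from local bootstrap percolation \cite{GH,HT}.

\paragraph{Two basic facts.}
Enlarging $A$ does not increase any $t(x)$. Also, if $0<t(x)<\infty$, then $x$ has at least two neighbours infected before it, one of them at time exactly $t(x)-1$. So every site $x$ with $t(x)<\infty$ is the end of an \emph{infection path}, that is, a path $y_0,y_1,\dots,y_{t(x)}=x$ with $t(y_i)=i$ for all $i$.

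\section{The upper bound}\label{sec:upper}

Fix $A\subseteq[n]^2$. All sites and rectangles in this section lie in $[n]^2$. An $a\times b$ rectangle has $a$ columns and $b$ rows.

For a rectangle $R$, let $\partial R$ be the set of sites outside $R$ that have a neighbour in $R$. Each such site has exactly one neighbour in $R$. For $x\in\partial R$, let $R+x$ be the smallest rectangle containing $R$ and $x$. It is obtained by adding one \emph{line} (a row or a column) to $R$, and $R+x\subseteq R\cup\partial R$. A \emph{chain} from $R$ is a sequence of sites $x_1,\dots,x_k$ such that
\[
R_0=R,\qquad x_i\in\partial R_{i-1},\qquad R_i=R_{i-1}+x_i\qquad(1\le i\le k).
\]

\subsection{The cost of two or three lines}

Consider a chain of length $k\in\{2,3\}$ from an $a\times b$ rectangle $R$. Give its $i$th line the \emph{weight} $\ell_i=a$ if it is a row, and $\ell_i=b$ if it is a column. Let $\ell_{\max}$ and $\ell_{\min}$ be the largest and smallest of these $k$ weights. The \emph{cost} of the chain is
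\begin{equation}\label{eq:cost}
\tau=\ell_{\max}\quad\text{if }k=2,\qquad\qquad
\tau=\ell_{\max}+\ell_{\min}\quad\text{if }k=3.
\end{equation}

\begin{lemma}\label{lem:time}
Let $k\in\{2,3\}$. Once $R$ and $x_1,\dots,x_k$ are infected, all of $R_k$ is infected within $\tau+k-1$ further steps.
\end{lemma}

\begin{proof}
We repeatedly use the following observation. If a line of $\ell$ sites runs alongside an infected rectangle and contains an infected site, then it fills within $\ell-1$ steps.

Let $k=2$. If the two lines are on opposite sides of $R$, they fill simultaneously by the observation.

If they are on the same side, the site between $R$ and $x_2$ is infected after one step. By induction on $j$, the sites at offset $j$ from $x_2$ along the lines are infected within $j+1$ steps in the first line, and within $j+2$ steps in the second. Since $j\le\tau-1$, this takes at most $\tau+1$ steps.

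If they are perpendicular, then $R_2\setminus R$ consists of two lines $L_1\ni x_1$ and $L_2$ alongside $R$, and a corner site adjacent to both. After one step $L_2$ contains an infected site $x_2'$: either $x_2\in L_2$, or $x_2$ is the corner and we take its neighbour in $L_2$. Both lines fill within $\tau-1$ more steps, and the corner needs at most one further step. Note also that $x_2',x_1$ is a chain from $R$ ending at $R_2$. Thus, \emph{by waiting one step, we may swap two perpendicular lines.}

Now let $k=3$. If $\ell_3=\ell_{\min}$, fill the first two lines in at most $\ell_{\max}+1$ steps. The third line has at most $\ell_{\min}+2$ sites, so it fills within $\ell_{\min}+1$ more.

Otherwise one of the first two lines has weight $\ell_{\min}$. Lines of different weights are perpendicular, so after one step we may assume that it is the first. Fill it in at most $\ell_{\min}-1$ steps. Measured from the enlarged rectangle, the other two lines have weights at most $\ell_{\max}+1$, so they fill within $\ell_{\max}+2$ more steps by the case $k=2$. In both cases the total is at most $\tau+2$.
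\end{proof}

\subsection{The potential}

For an $a\times b$ rectangle $R$, define
\[
f(R)=\frac23ab+h(a,b),\qquad
h(a,b)=\max_{0\le m\le\min(a,b)}\Bigl(\frac{m\max(a,b)}3-\frac{m^2}2\Bigr),
\]
where $m$ is real. The function $h$ is nonnegative, symmetric, and nondecreasing in each variable. Also $h(n,n)=n^2/18$, so $f([n]^2)=\frac{13}{18}n^2$.

\begin{lemma}\label{lem:pot}
Every chain of length $k\in\{2,3\}$ from $R$ satisfies $f(R_k)-f(R)\ge\tau$.
\end{lemma}

\begin{proof}
By symmetry assume $a\ge b$. If the chain adds $p$ columns and $q$ rows, then the area grows by $qa+pb+pq$, and the cost is as follows.
\[
\begin{array}{c|ccccc|cc}
(p,q)&(2,0)&(0,2)&(3,0)&(0,3)&(1,2)&(1,1)&(2,1)\\ \hline
\tau&b&a&2b&2a&a+b&a&a+b
\end{array}
\]
In the first five cases $\tau\le\frac23(qa+pb)$, and we are done because $h$ is nondecreasing.

In the last two cases $q=1$ and $\tau=a+(p-1)b$. Let $m\le b$ attain the maximum in $h(a,b)$. Using $m+1$ in the definition of $h(a+p,b+1)$ gives
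\begin{align*}
f(R_k)-f(R)&\ge\frac23(a+pb+p)+\frac{a+pm+p}3-m-\frac12\\
&=\tau+\Bigl(1-\frac p3\Bigr)(b-m)+p-\frac12\ \ge\ \tau.\qedhere
\end{align*}
\end{proof}

\subsection{Growing one rectangle}\label{sec:grow}

Give each $a\times b$ rectangle $R$ the deadline $F(R)=f(R)+a+b$, which increases with $R$. Call $R$ \emph{punctual} if $t(x)\le F(R)$ for every $x\in R$.

\begin{corollary}\label{cor:chain}
Let $R$ be punctual, and let $x_1,\dots,x_k$ be a chain from $R$ with $k\ge2$ and $t(x_i)\le F(R)+1$ for all $i$. Then $R_k$ is punctual.
\end{corollary}

\begin{proof}
If $k\in\{2,3\}$, then by Lemmas~\ref{lem:time} and~\ref{lem:pot} all of $R_k$ is infected by time $F(R)+\tau+k\le F(R_k)$. Cut a longer chain into consecutive pieces of length $2$ or $3$, and apply this to each piece in turn.
\end{proof}

Call $R$ \emph{clean} if $\partial R\cap A=\emptyset$. Every chain can be \emph{completed} to one that ends at a clean rectangle: as long as the last rectangle has a site of $A$ on its boundary, append that site.

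\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $y_0,\dots,y_T$ be any infection path. Complete the empty chain from the punctual rectangle $\{y_0\}$. The resulting clean rectangle is punctual: this follows from Corollary~\ref{cor:chain} if at least two sites were appended, and otherwise the rectangle is contained in $A$. So we may choose a \emph{maximal} clean punctual rectangle $R$ containing $y_0$.

Suppose that the path leaves $R$, and let $y_i$ be its first site outside $R$. Then $y_i\in\partial R$ and $t(y_i)=t(y_{i-1})+1\le F(R)+1$. Let $u$ be a site of $\partial R$ with the smallest infection time. As $R$ is clean,
\[
0<t(u)\le F(R)+1 .
\]
Thus $u$ has two neighbours infected before it. Neither is in $\partial R$, and at most one is in $R$. So one of them, say $v$, lies outside $R\cup\partial R$, and hence outside $R+u$. Therefore $u,v$ is a chain from $R$. Complete it. By Corollary~\ref{cor:chain} the result is a clean punctual rectangle strictly containing $R$, a contradiction.

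Hence $y_T\in R$, and $T\le F(R)\le F([n]^2)=\frac{13}{18}n^2+2n$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Call $(a,b,T)$ \emph{attainable} if some set percolates in the $a\times b$ grid and some corner of that grid has infection time at least $T$. This notion is symmetric in $a$ and $b$.

\begin{lemma}\label{lem:moves}
If $(a,b,T)$ is attainable and $b\ge3$, then so are
\[
(a+2,\ b+1,\ T+a+b+1)\qquad\text{and}\qquad(a+3,\ b,\ T+2b-1).
\]
\end{lemma}

\begin{proof}
Let $A$ percolate in $R=[a]\times[b]$. After a reflection, the corner $c=(a,1)$ has infection time at least $T$. Put $u=(a+1,1)$ and $v=(a+2,1)$. Put $w=(a+2,b+1)$ for the first claim and $w=(a+3,b)$ for the second. Then $u,v,w$ is a chain from $R$ to a rectangle $R'$ of the required size, and $u$ is adjacent to $c$ and $v$. So $A\cup\{v,w\}$ percolates in $R'$. The last line $L$ of the chain has $w$ at one end and a corner $c'$ of $R'$ at the other.

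Let $B=R\cup\{v,w\}$. Since $w$ is at distance at least $3$ from $R\cup\{v\}$, the only site outside $B$ with two neighbours in $B$ is $u$, and those neighbours are $c$ and $v$. So nothing outside $B$ is infected until after $c$ is, and until then the process inside $R$ is unchanged. In particular, the infected set at time $T$ is contained in $B$. Therefore $c'$ is infected no earlier than $T+t_B(c')$, where $t_B$ denotes infection times in $R'$ starting from $B$.

In the process started from $B$, only $u$ is infected at time $1$. Infection paths then show that $t_B(z)\ge1+\dist(u,z)$ for all $z\notin B$. Each site of $L\setminus\{w\}$ has only one neighbour outside $L$, so it has a neighbour in $L$ that is infected before it. Following such neighbours from $c'$ leads to $w$. The last site visited before $w$ has infection time at least $\dist(u,w)$, so
\begin{equation}\label{eq:delay}
t_B(c')\ge\dist(u,w)+\dist(w,c')-1 .
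\end{equation}
Here $\dist(u,w)=b+1$, while $\dist(w,c')$ is $a+1$ in the first case and $b-1$ in the second.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose an integer $m\equiv n\pmod3$ with $m=n/3+\delta$ and $0\le\delta<3$. Since $n\ge18$, we have $n-2m\ge1$ and $m+3\le n$. The triple $(n-2m,3,0)$ is trivially attainable. Apply the first move of Lemma~\ref{lem:moves} $m$ times, reaching an $n\times(m+3)$ grid. Then apply the second move, with the coordinates exchanged, $(n-m-3)/3$ times. This gives
\begin{align*}
M(n)&\ge\sum_{s=0}^{m-1}(n-2m+3s+4)+\frac{n-m-3}{3}\,(2n-1)\\
&=\frac23n^2+\Bigl(\frac{mn}3-\frac{m^2}2\Bigr)+\frac{17m}6-\frac{7n}3+1\\
&=\frac{13}{18}n^2-\frac{25}{18}n+\frac{\delta(17-3\delta)}6+1
\ \ge\ \frac{13}{18}n^2-\frac{25}{18}n.\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Higher dimensions: proof of Theorem~\ref{thm:d}}\label{sec:d}

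Replace rectangles by boxes, and lines by $(d-1)$-dimensional layers. For a box $R$ with side lengths $a_1,\dots,a_d$, put
\[
\sigma=\sum_i a_i,\qquad S=\sum_{i<j}a_ia_j .
\]
In a chain from $R$, a layer that increases the $i$th side has weight $\sigma-a_i$. The cost $\tau$ is again defined by~\eqref{eq:cost}.

\subsection*{Upper bound}

Lemma~\ref{lem:time} holds with the same proof, for three reasons. A layer of weight $\ell$ alongside $R$ has diameter at most $\ell-1$. Adding a layer raises each weight by at most $1$. The corner site becomes a $(d-2)$-dimensional box, each site of which has a neighbour in both $L_1$ and $L_2$.

Section~\ref{sec:grow} then applies unchanged with $F=f+\sigma$. It gives $M_d(n)\le f([n]^d)+dn$ for any nonnegative, nondecreasing $f$ that satisfies Lemma~\ref{lem:pot}. It remains to find such an $f$.

Write $z_+=\max(z,0)$, and let $b_1\ge\dots\ge b_d$ be the sorted side lengths of $R$. Define
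\[
H_\lambda(R)=\sum_{r=1}^{d-1}\frac{(b_r-\lambda)_+^2}4+\sum_{r=2}^{d}\int_0^{b_r}(\lambda-z)_+\,dz,
\qquad
f(R)=\frac23S+\frac13\min_{\lambda\ge0}H_\lambda(R).
\]
The minimum exists because $H_\lambda(R)$ is continuous in $\lambda$ and increasing for $\lambda\ge b_1$. The function $f$ is nonnegative and nondecreasing in each side. Taking $\lambda=n/3$ gives
\[
f([n]^d)\le\frac23\binom d2n^2+\frac{d-1}{18}n^2=\frac{6d^2-5d-1}{18}n^2 .
\]

We now verify Lemma~\ref{lem:pot}. Fix $\lambda$ minimising $H_\lambda(R_k)$, and put
\[
D=H_\lambda(R_k)-H_\lambda(R)\ge0,\qquad E=3\tau-2(\ell_1+\dots+\ell_k).
\]
The chain increases $S$ by $\ell_1+\dots+\ell_k+N$, where $N$ is the number of perpendicular pairs among its layers. Hence
\[
f(R_k)-f(R)\ge\tau+\tfrac13(D-E+2N).
\]
We may therefore assume $E>0$. Then the weights are not all equal, so $N\ge1$, and it suffices to prove $D\ge E-2$.

To estimate $D$, raise the sides one unit at a time. Raising a side from $s$ to $s+1$ changes just one entry of the sorted list, namely the first one equal to $s$. So $H_\lambda$ increases
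\begin{itemize}
\item by at least $\frac12(s-\lambda)$ if some other side is shorter than $s$ (use the first sum);
\item by at least $\lambda-s-\frac12$ if some other side is longer than $s$ (use the second sum).
\end{itemize}

\emph{Case $k=3$.} Let $\alpha\ge\beta\ge\gamma$ be the side lengths of $R$ in the directions of the three layers, listed with multiplicity. Then $E=2\beta-\alpha-\gamma\le\beta-\gamma$, so $\beta>\gamma$. Raising the side of length $\gamma$ last gives
\[
D\ge2\cdot\tfrac12(\beta-\lambda)+\lambda-\gamma-\tfrac12=\beta-\gamma-\tfrac12\ge E-\tfrac12 .
\]

\emph{Case $k=2$.} Let $\alpha\ge\gamma$ be the side lengths of $R$ in the directions of the two layers. Then $E=2\alpha-\gamma-\sigma\le\alpha-\gamma$, so $\alpha>\gamma$. Let $b'_1\ge\dots\ge b'_d$ be the sides of $R_k$. By the choice of $\lambda$, the right derivative of $H_\lambda(R_k)$ in $\lambda$ is nonnegative, that is,
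\[
\sum_{r=1}^{d-1}\tfrac12(b'_r-\lambda)_+\le\sum_{r=2}^d\min(b'_r,\lambda).
\]
Since $b'_1\ge\alpha+1$, this implies $\frac12(\alpha-\lambda)\le b'_2+\dots+b'_d\le\sigma-\alpha+1$. Therefore
\[
D\ge\tfrac12(\alpha-\lambda)+\lambda-\gamma-\tfrac12
=\alpha-\gamma-\tfrac12-\tfrac12(\alpha-\lambda)\ge E-\tfrac32 .
\]

This proves that $M_d(n)\le\frac{6d^2-5d-1}{18}n^2+dn$.

\subsection*{Lower bound}

Let $R$ be a box with all sides at least $3$, with a percolating set for which a corner $c$ has infection time at least $T$. Let $i$ and $j$ be directions, possibly equal. Let $u$ and $v$ be the sites one and two steps out of $R$ from $c$ in direction $i$, and put $Q=(R+u)+v$. In the last layer added, take the corner opposite $v$, and let $w$ be its neighbour outside $Q$ in direction $j$. Put $R'=Q+w$ and $L=R'\setminus Q$, and let $c'$ be the corner of $L$ opposite $w$.

Again $w$ is at distance at least $3$ from $R\cup\{v\}$, so the proof of Lemma~\ref{lem:moves} applies up to and including~\eqref{eq:delay}. Here $\dist(u,w)=\sigma-a_i+O(1)$ and $\dist(w,c')=\sigma-a_j+O(1)$. Thus this \emph{move $(i,j)$} adds $2$ to $a_i$ and $1$ to $a_j$, and it increases the attainable time by at least
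\[
2\sigma-a_i-a_j-O(1)=\tfrac23\Delta S+\tfrac13(a_i-a_j)-O(1),
\]
where $\Delta S$ is the increase in $S$.

Write $n=3m+r$ with $3\mid m$ and $3\le r\le11$. Start from a fully infected box with sides $m+r,r,\dots,r$, for which $S=O(n)$. For $i=1,\dots,d-1$ in turn, apply the move $(i,i+1)$ exactly $m$ times. This takes $a_i$ from $m+r$ to $n$ and $a_{i+1}$ from $r$ to $m+r$. Just before these moves, $a_i-a_{i+1}$ takes the values $m,\dots,2m-1$. Finally apply the move $(d,d)$ exactly $2m/3$ times, reaching $[n]^d$. There are $O(n)$ moves in all, so
\[
M_d(n)\ge\frac23\binom d2n^2+(d-1)\frac{m^2}2-O(n)=\frac{6d^2-5d-1}{18}n^2-O(n).
\]
This proves Theorem~\ref{thm:d}.\qed

\end{document}
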